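\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tcan}{\widetilde{\can}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\sw}[1]{{}_{(#1)}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Principal extensions without coseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Principal extensions are characterised for an arbitrary coalgebra. In particular, over a perfect field, a bijective entwining structure with a group-like element gives a principal extension if and only if the lifted canonical map is surjective and all entwined modules are injective comodules. It is shown that injectivity of the algebra alone is not enough, even for faithfully flat Galois extensions. A faithfully flat quantum homogeneous space without a strong connection is constructed, and a question of Masuoka on the projectivity of Hopf modules is thereby answered in the negative. The finite-dimensional coalgebras for which faithful flatness implies principality are determined.
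\end{abstract}
\maketitle

\section{Introduction}

Principal extensions \cite{BH1} are non-commutative principal bundles with a coalgebra in place of the structure group. Their definition is hard to check directly. Brzezi\'nski \cite[Theorem~4.6]{Brz} proved that an algebra $A$, bijectively entwined with a \emph{coseparable} coalgebra $C$ with a group-like element, is a principal extension once the lifted canonical map $A\ot A\to A\ot C$ is surjective (see also \cite[Theorem~5.9]{SS}). The model for this result is Schneider's theorem \cite[Theorem~I]{Sch}, as completed by Schauenburg and Schneider \cite[Section~5]{SS}. There $C$ is any Hopf algebra with bijective antipode, and $A$ is assumed to be an injective comodule. Later versions cover weak entwining structures \cite{BTW} and Hopf algebroids \cite{ABM}.

What happens for a general coalgebra has remained unclear. Schauenburg and Schneider single out two properties in the introduction to \cite{SS}: principality, and injectivity of all entwined modules as comodules. They leave open when either holds, even for quotients of Hopf algebras. Brzezi\'nski and Hajac \cite[Section~1]{BH2} record that principality implies faithful flatness and that the converse is not known. Masuoka \cite[Question~1.9]{Mas} asked whether all non-zero relative Hopf modules are projective generators over a coideal subalgebra over which the Hopf algebra is faithfully flat. According to Skryabin \cite{Skr1}, this is open even when faithful flatness holds on both sides. The aim of the present paper is to settle these questions.

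In Section~3 we remove the hypothesis on $C$ from Brzezi\'nski's theorem and obtain necessary and sufficient conditions for principality (Theorem~\ref{thm.main}). It suffices to test the injectivity of $V\ot A$ for simple comodules $V$, over the algebraic closure of the ground field. Over a perfect field, and given the surjectivity of the canonical map, the two properties of Schauenburg and Schneider turn out to be equivalent. Both the coseparable case and the Hopf algebra case follow at once.

One would like to test only the trivial comodule, i.e., to have Schneider's theorem verbatim. Skryabin's Hopf algebras that are not flat over a finite-dimensional Hopf subalgebra \cite{Skr2} show that flatness can be lost, but they say nothing about faithfully flat extensions. In Section~4 we show that these need not be principal either. There is a counterexample with all data finite-dimensional (Theorem~\ref{thm.finite}), and another that is a quantum homogeneous space (Theorem~\ref{thm.hom}). The latter answers Masuoka's question.

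Finally, in Section~5 we find the exact condition on a finite-dimensional coalgebra under which all faithfully flat Galois extensions are principal (Theorem~\ref{thm.class}). One consequence is that `coseparable' cannot be replaced by `cosemisimple' in Brzezi\'nski's theorem. We do not obtain such a classification of infinite-dimensional coalgebras; Theorem~\ref{thm.main} itself needs no finiteness assumption.

\section{Review of entwining structures and principal extensions}

We work over a field $k$ with algebraic closure $\bar k$, and write $\bar V=\bar k\ot V$. Sweedler's notation is used without the summation sign. For a right comodule $M$ of a coalgebra $C$ the following are equivalent: $M$ is injective; $M$ is a direct summand of some $W\ot C$; $\Ext^1(V,M)=0$ for all simple comodules $V$; the functor $M\Box_C-$ is exact (cf.\ \cite[Appendix~2]{Tak}). This applies to bicomodules, which are comodules of $C^{\rm cop}\ot C$. The coalgebra $C$ is \emph{coseparable} if its coproduct has a bicolinear retraction, and then every bicomodule is injective. The coradical $C_0$ is coseparable whenever $k$ is perfect or $C$ is pointed.

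An entwining map $\psi:C\ot A\to A\ot C$ is the same as an $A$-coring structure on $\cC=A\ot C$ with the obvious left action, coproduct $A\ot\Delta$ and counit $A\ot\eps$. The correspondence is $\psi(c\ot a)=(1\ot c)a$ \cite[Proposition~2.2]{Brz0}. Right $\cC$-comodules are called \emph{entwined modules}. Every right $C$-comodule $V$ gives an entwined module $V\ot A$, with the coaction $v\ot a\mapsto v\sw0\ot\psi(v\sw1\ot a)$, and
\begin{equation}\label{adj}
\Hom^\cC(V\ot A,M)\simeq\Hom^C(V,M)
\end{equation}
for all entwined modules $M$. The action $M\ot A\to M$ and the coaction $M\to M\ot C$ are morphisms of entwined modules. The action has the $C$-colinear section $m\mapsto m\ot1$.

\emph{Throughout, $\psi$ is bijective and $e\in C$ is group-like.} Then $\psi^{-1}$ is a left-handed entwining map, so every statement has a mirror image (cf.\ \cite[Section~1]{SS}). We identify $C\ot A$ with $\cC$ through $\psi$. Thus $\cC$ is a $C$-bicomodule, cofree on each side, and $c\mapsto1\ot c$ is bicolinear. The algebra $A=ke\ot A$ has a right coaction $a\mapsto\psi(e\ot a)$ and a left coaction $a\mapsto\psi^{-1}(a\ot e)$. Both have the same subalgebra of coinvariants $B$. The lifted canonical map
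$$
\tcan:A\ot A\to\cC,\qquad a\ot a'\mapsto aa'\sw0\ot a'\sw1=\psi(a\sw{-1}\ot a\sw0a'),
$$
is a map of $A$-bimodules and of $C$-bicomodules.

We call $A$ \emph{Galois} if the induced map $\can:A\ot_BA\to\cC$ is bijective. It is \emph{principal} if, in addition, the product $B\ot A\to A$ has a left $B$-linear right $C$-colinear section (cf.\ \cite[Example~4.2]{Brz}). It is \emph{faithfully flat Galois} if it is Galois and faithfully flat over $B$ on both sides. We use the following case of \cite[Theorem~2.1]{Brz}.

\begin{theorem}\label{thm.str}
\begin{enumerate}
\item $A$ is Galois and ${}_BA$ is flat if and only if $A$ is a generator of the category of entwined modules. In this case every entwined module has the form $Y\ot_BA$.
\item $A$ is Galois and ${}_BA$ is faithfully flat if and only if $A$ is a projective generator. In this case $-\ot_BA$ is an equivalence from right $B$-modules to entwined modules.
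\end{enumerate}
\end{theorem}

The next two lemmas are essentially contained in \cite{BH1} and \cite{SS}. We include the short proofs.

\begin{lemma}\label{lem.conn}
The following are equivalent:
\begin{enumerate}
\item[(a)] $A$ is principal;
\item[(b)] $\tcan$ has a bicolinear section;
\item[(c)] there is a bicolinear map $\ell:C\to A\ot A$ with $\tcan(\ell(c))=1\ot c$ (a strong connection).
\end{enumerate}
If they hold, then $A$ is injective as a left and as a right $C$-comodule.
\end{lemma}
\begin{proof}
If $\sigma:A\to B\ot A$ is the section in (a), then $(A\ot_B\sigma)\circ\can^{-1}$ is a section as in (b). Clearly (b) implies (c).

Assume (c) and write $\ell(c)=c^{[1]}\ot c^{[2]}$. Then $c^{[1]}c^{[2]}=\eps(c)1$, and left colinearity reads
$$\psi(c\sw1\ot c\sw2^{[1]})\ot c\sw2^{[2]}=c^{[1]}\ot e\ot c^{[2]}.$$
The right coaction sends $aa'$ to $a\sw0\psi(a\sw1\ot a')$, so $\sigma(a)=a\sw0\ell(a\sw1)$ lies in $B\ot A$. The map $\sigma$ is a left $B$-linear colinear section of the product, and it follows that $a\ot c\mapsto ac^{[1]}\ot_Bc^{[2]}$ is inverse to $\can$.

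Finally, choose a linear retraction $p:A\to B$ and put $j(c)=p(c^{[1]})c^{[2]}$. This map is right colinear, and $j(e)=1$ because $\ell(e)\in B\ot B$. Hence $\cC\simeq C\ot A\to A$, $c\ot a\mapsto j(c)a$, is a colinear retraction of the right coaction (this argument goes back to Doi \cite{Doi}). The left side is symmetric.
\end{proof}

\begin{lemma}\label{lem.ff}
\begin{enumerate}
\item If $A$ is Galois and $A_B$ is faithfully flat, then $A$ is an injective right $C$-comodule.
\item Let $C$ be finite-dimensional with $C^*$ self-injective. Then $A$ is faithfully flat Galois if and only if $\tcan$ is surjective and $A$ is an injective right $C$-comodule.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For left comodules $V$, flatness gives natural isomorphisms
\begin{equation}\label{triv}
A\ot_B(A\Box_CV)\simeq(A\ot_BA)\Box_CV\simeq A\ot V.
\end{equation}
By faithful flatness, $A\Box_C-$ is exact.

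(2) Necessity follows from (1). For sufficiency, note that injective comodules are projective, so $\tcan$ splits as a right and as a left comodule map. By \cite[Theorem~2.2]{SS}, a right colinear splitting implies that $A$ is Galois and $A_B$ is projective. By symmetry ${}_BA$ is projective. Since $A$ is a projective comodule, \eqref{adj} shows that $A\ot A$ (that is, $V\ot A$ for $V=A$) is a projective entwined module. So is $A$, which is a direct summand of it via $a\mapsto1\ot a$. By Theorem~\ref{thm.str}, ${}_BA$ is faithfully flat. The mirror image of (1) now shows that $A$ is an injective left comodule, and the mirror image of the argument just given shows that $A_B$ is faithfully flat.
\end{proof}

\section{Characterisation of principal extensions}

The main result of the paper is the following.

\begin{theorem}\label{thm.main}
Let $(A,C)_\psi$ be a bijective entwining structure over a field $k$, and let $e\in C$ be group-like. The following statements are equivalent:
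\begin{enumerate}
\item $A$ is a principal $C$-extension of $B$.
\item $\tcan$ is surjective and $\cC$ is an injective $C$-bicomodule.
\item $\tcan$ is surjective and $V\ot A=V\ot_{\bar k}\bar A$ is an injective $\bar C$-comodule for every simple right $\bar C$-comodule $V$.
\end{enumerate}
They imply each of the statements below. If the coradical of $C$ is coseparable, in particular if $k$ is perfect, then all six are equivalent.
\begin{enumerate}
\item[(4)] $\tcan$ is surjective and $V\ot A$ is an injective $C$-comodule for every simple right $C$-comodule $V$.
\item[(5)] $\tcan$ is surjective and every entwined module is an injective $C$-comodule.
\item[(6)] $A$ is Galois and an injective right $C$-comodule, and $A\Box_CV$ is a flat left $B$-module for every simple left $C$-comodule $V$.
\end{enumerate}
\end{theorem}

Statement (2) is akin to the existence of a total integral in \cite{MM} and to the relative separability of \cite{ABM}, both of which split the coactions of entwined modules functorially. The point of (3)--(6) is that no functoriality or equivariance is required. The Galois property and faithful flatness were deduced from (5) in \cite[Section~4]{SS}. The proof of Theorem~\ref{thm.main} rests on two lemmas.

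\begin{lemma}\label{lem.ker}
If $\cC$ is an injective $C$-bicomodule, then every entwined module is an injective $C$-comodule and $K=\ker\tcan$ is an injective $C$-bicomodule.
\end{lemma}
\begin{proof}
Write $\cC$ as a direct summand of a bicomodule $C\ot W\ot C$. An entwined module $M$ is a direct summand of the comodule $M\ot A\simeq M\Box_C\cC$, hence of
$$M\Box_C(C\ot W\ot C)\simeq M\ot W\ot C.$$
So $M$ is injective. The inclusion and the retraction obtained in this way are natural in $M$.

The kernel $K$ is both a left and a right entwined module. By the mirror image of the first assertion, it is an injective left $C$-comodule. Its left coaction $K\to C\ot K$ is a morphism of right entwined modules, since it involves only the first factor of $A\ot A$. By naturality, $K$ is a direct summand of $K\ot W\ot C$ as a bicomodule, and this bicomodule is injective.
\end{proof}

\begin{lemma}\label{lem.bi}
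Suppose that $C_0$ is coseparable. Let $N$ be a $C$-bicomodule that is injective as a left comodule. If the right comodule $V\Box_CN$ is injective for every simple right comodule $V$, then $N$ is an injective bicomodule.
\end{lemma}
\begin{proof}
A simple bicomodule $Z$ coincides with its left socle and with its right socle, so it is a $C_0$-bicomodule. By coseparability it is a direct summand of $C_0\ot Z\ot C_0$. The latter is a direct sum of bicomodules $V^*\ot W$, with $V$ and $W$ simple right comodules. It therefore suffices to split every exact sequence of bicomodules
$$0\to N\to L\to V^*\ot W\to0.$$
This sequence splits as a sequence of left comodules, so it stays exact under $V\Box_C-$. The resulting sequence of right comodules splits, because $V\Box_CN$ is injective. It thus stays exact under $\Hom^C(W,-)$. The composite functor $\Hom^C(W,V\Box_C-)$ is the functor of bicolinear maps out of $V^*\ot W$. Hence the identity of $V^*\ot W$ lifts to $L$.
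\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(1)$\Ra$(2) By Lemma~\ref{lem.conn}, $\cC$ is a direct summand of the bicomodule $A\ot A$, and $A$ is injective on both sides. So $\cC$ is injective.

(2)$\Ra$(1) By Lemma~\ref{lem.ker}, the sequence of bicomodules $0\to K\to A\ot A\to\cC\to0$ splits. Apply Lemma~\ref{lem.conn}.

(2)$\Ra$(5)$\Ra$(4) The first implication is Lemma~\ref{lem.ker}, and the second is trivial.

(4)$\Ra$(2), for $C_0$ coseparable. Apply Lemma~\ref{lem.bi} to $N=C\ot A$, for which $V\Box_CN\simeq V\ot A$.

(2)$\Leftrightarrow$(3) The coradical of $\bar C$ is coseparable, so (3) is equivalent to statement (2) for $(\bar A,\bar C)$. Surjectivity of $\tcan$ is unaffected by extension of scalars. So is the existence of a bicolinear retraction of the two-sided coaction $\cC\to C\ot\cC\ot C$: a retraction over $\bar k$ yields one over $k$ on composing with a linear map $\bar k\to k$ that fixes $1$.

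(1)$\Ra$(6) The comodule $A$ is injective by Lemma~\ref{lem.conn}. The section of $B\ot A\to A$ makes $A\Box_CV$ a direct summand of the free module $B\ot(A\Box_CV)$.

(6)$\Ra$(5) The functor $\Phi=A\Box_C-$ is exact and commutes with direct limits. Hence $\Phi(V)$ is flat for every left comodule $V$, and in particular $A=\Phi(C)$ is flat. By Theorem~\ref{thm.str}, any entwined module has the form $M=Y\ot_BA$. The functor $Y\ot_B\Phi(-)$ is exact, because all values of $\Phi$ are flat. The natural map $Y\ot_B\Phi(V)\to M\Box_CV$ is bijective for cofree $V$. Both sides are left exact, so it is bijective for all $V$. Thus $M\Box_C-$ is exact and $M$ is injective.
\end{proof}

Schneider's formulation is recovered whenever the other simple comodules impose no condition.

\begin{corollary}\label{cor.sch}
Suppose that either
\begin{enumerate}
\item[(a)] $C_0$ is coseparable and every simple right comodule other than $ke$ is injective, or
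\item[(b)] $C$ is a Hopf algebra with bijective antipode, $e=1$, and $A$ is a comodule algebra with the usual entwining map.
\end{enumerate}
Then $A$ is principal if and only if $\tcan$ is surjective and $A$ is an injective right $C$-comodule.
\end{corollary}
\begin{proof}
Necessity is clear from Theorem~\ref{thm.main}. In case (a), if $V$ is an injective comodule, then $V\ot A$ is a direct summand of a sum of copies of $\cC$. So statement (4) holds. In case (b), the tensor product of any $\bar C$-comodule with the injective comodule $\bar A$ is injective, so statement (3) holds.
\end{proof}

Case (a) contains \cite[Theorem~4.6]{Brz}, since every comodule of a coseparable coalgebra is injective. It also covers all connected coalgebras. Case (b) is the theorem of Schneider and Schauenburg--Schneider.

\begin{corollary}\label{cor.smooth}
Let $C_0$ be coseparable and let $A$ be faithfully flat Galois. Then $A$ is principal in each of the following cases:
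\begin{enumerate}
\item[(a)] $B$ has finite weak global dimension;
\item[(b)] every simple left $C$-comodule has finite injective dimension;
\item[(c)] $B$ is a direct summand of $A$ as a $B$-bimodule.
\end{enumerate}
\end{corollary}
\begin{proof}
We check statement (6). By Lemma~\ref{lem.ff}, $\Phi=A\Box_C-$ is exact. It takes injective comodules to flat modules. An injective resolution of a simple comodule $V$ gives, for each $d$, an exact sequence
$$0\to\Phi(V)\to F_1\to\dots\to F_d\to\Phi(V')\to0$$
with all $F_i$ flat. In cases (a) and (b), $\Phi(V')$ has flat dimension at most $d$ for large $d$, so $\Phi(V)$ is flat. In case (c), \eqref{triv} shows that $\Phi(V)$ is a direct summand of the flat module $A\ot V$.
\end{proof}

For quantum homogeneous spaces, Skryabin \cite[Theorem~8.6]{Skr1} obtained statement (5) under the assumption that $B$ has finite weak global dimension or $C$ has finite global dimension. Corollary~\ref{cor.smooth} provides a strong connection as well.

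\section{Faithfully flat extensions that are not principal}

Let $H$ be a Hopf algebra with bijective antipode, and let $Q$ be a right $H$-module coalgebra with a group-like element $e$ such that $Q=eH$. Thus $Q$ is a quotient of $H$. Any right $H$-comodule algebra $A$ is bijectively entwined with $Q$ by $\psi(q\ot a)=a\sw0\ot qa\sw1$.

For a right $Q$-comodule $V$ and a right $H$-comodule $X$, the space $V\ot X$ is a $Q$-comodule via $v\ot x\mapsto v\sw0\ot x\sw0\ot v\sw1x\sw1$. This construction is associative, and for $X=A$ it is the one of Section~2. The map $q\ot x\mapsto x\sw0\ot qx\sw1$ identifies $Q\ot X$ with a cofree comodule. Hence
\begin{equation}\label{inj}
V\text{ injective}\ \Longrightarrow\ V\ot X\text{ injective}.
\end{equation}

Both examples are built from the same data. The use of a wreath product to make injectivity of a tensor product depend on the order of the factors is due to Benson and Witherspoon \cite{BW}; see also \cite{PW}.

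Let $T$ be a finite-dimensional Hopf algebra that is not cosemisimple, so that its trivial comodule is not injective. One can take Sweedler's four-dimensional Hopf algebra or, in characteristic two, $k[x]/(x^2)$ with $x$ primitive. Let
$$L=(T\ot T)\rtimes k\langle s\rangle,$$
where $s$ is group-like, $s^2=1$ and $s(a\ot b)=(b\ot a)s$. The coalgebra $Q=T\oplus T$ is a right $L$-module coalgebra via
$$(c,d)(a\ot b)=(ca\,\eps(b),\ \eps(a)\,db),\qquad(c,d)s=(d,c).$$
It has group-like elements $e=(1,0)$ and $f=(0,1)$, and $Q=eL$. The algebra $Q^*=T^*\times T^*$ is self-injective. Neither $ke$ nor $kf$ is an injective $Q$-comodule. Consider the right $L$-comodule
$$X=(T\ot1)\oplus L,$$
with the coaction given by the coproduct on both summands.

\begin{lemma}\label{lem.X}
\begin{enumerate}
\item The $Q$-comodule $ke\ot X$ is injective, and $kf\ot X$ is not.
\item There is a non-degenerate colinear form $\beta:X\ot X\to k$. Its matrix $E$ satisfies $\mathrm{tr}(E\,{}^t\!E^{-1})=0$.
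\end{enumerate}
\end{lemma}
\begin{proof}
(1) The comodule $ke\ot(T\ot1)$ is the summand $T\oplus0$ of $Q$. The comodules $ke\ot(T\ot T)$ and $ke\ot(T\ot T)s$ are sums of copies of $T\oplus0$ and of $0\oplus T$ respectively. On the other hand, $kf\ot(T\ot1)$ is a sum of copies of $kf$.

(2) On a finite-dimensional Hopf algebra, a non-zero functional $\lambda$ with $\lambda(a\sw1)a\sw2=\lambda(a)1$ gives the non-degenerate colinear form $\lambda(ab)$. Let $\beta$ be the orthogonal sum of these forms on $T\ot1$ and $L$, and let $E_{ij}=\beta(x_i\ot x_j)$ for a basis $(x_i)$ of $X$. The element $\sum(E^{-1})_{ij}x_i\ot x_j$ is coinvariant, and $\beta$ sends it to $\mathrm{tr}(E\,{}^t\!E^{-1})$. If this scalar were non-zero, $k$ would be a direct summand of $X\ot X$. Then $ke$ would be a direct summand of $ke\ot X\ot X$, which is injective by (1) and \eqref{inj}. This is a contradiction.
\end{proof}

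\begin{theorem}\label{thm.finite}
Over any field, the matrix algebra $A=\End(X)$ is an $L$-comodule algebra that is a faithfully flat $Q$-Galois extension but is not principal.
\end{theorem}
\begin{proof}
Let $u\in A\ot L$ be the matrix of the comodule $X$; it is invertible. The coaction $a\mapsto u(a\ot1)u^{-1}$ makes $A$ a comodule algebra, isomorphic to $X\ot X^*$ as a comodule. The entries of $u$ span $L$, so $AuA=A\ot L$. Hence $AuAu^{-1}=A\ot L$. Projecting to $A\ot Q$, we see that $\tcan$ is surjective. The $Q$-comodule $A=ke\ot X\ot X^*$ is injective by Lemma~\ref{lem.X} and \eqref{inj}. So $A$ is faithfully flat Galois by Lemma~\ref{lem.ff}(2).

The coevaluation and evaluation maps make $X$ a direct summand of $X\ot X^*\ot X$. If $kf\ot A$ were injective, then by \eqref{inj} so would be $kf\ot X$, contrary to Lemma~\ref{lem.X}. By Theorem~\ref{thm.main}, $A$ is not principal.
\end{proof}

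To obtain a homogeneous example we cover $L$ by a Hopf algebra over which $X$ becomes injective.

\begin{theorem}\label{thm.hom}
Let $k$ be algebraically closed of characteristic zero. There exist a Hopf algebra $H$ with bijective antipode and a left coideal subalgebra $B\subseteq H$ such that $H$ is left and right faithfully flat over $B$, the coalgebra $Q=H/B^+H$ has dimension eight, and:
\begin{enumerate}
\item the $Q$-Galois extension $B\subseteq H$ is not principal;
\item some Hopf module in $\mathbf M^Q_H$ is not an injective $Q$-comodule;
\item some relative Hopf module in ${}^H_B\mathbf M$ is not a flat $B$-module.
\end{enumerate}
\end{theorem}
\begin{proof}
Take Sweedler's algebra for $T$. Let $H$ be the Hopf algebra of the bilinear form $\beta$, introduced by Dubois-Violette and Launer \cite{DVL}. It is generated by the entries of a matrix $u$ subject to
$$E^{-1}\,{}^t\!u\,E\,u=1=u\,E^{-1}\,{}^t\!u\,E.$$
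Its antipode, $u\mapsto E^{-1}\,{}^t\!uE$, is bijective. The space $X$ is its fundamental comodule, and there is a Hopf algebra map $H\to L$ that induces the given $L$-coaction on $X$ \cite[Proposition~2.2]{Bic}. This map is surjective, since the coefficients of $X$ span $L$. Thus $Q$ is a right $H$-module coalgebra and $Q=eH$.

We claim that $X$ is an injective $H$-comodule. By Bichon's theorem \cite[Theorem~1.1]{Bic}, the comodule categories of $H$ and $\mathcal O(SL_q(2))$ are monoidally equivalent whenever $q^2+\mathrm{tr}(E\,{}^t\!E^{-1})q+1=0$. The equivalence matches the fundamental comodules (see the proof of \cite[Theorem~5.3]{Bic}). By Lemma~\ref{lem.X}(2) we have $q^2=-1$. The fundamental comodule of $\mathcal O(SL_q(2))$ is then the Steinberg comodule, which is known to be injective.

For completeness we recall why. Let $m$ be odd, and let $P_m$ be the component of degree $m$ of the quantum plane $k\langle x,y\rangle/(yx-qxy)$. Its weight spaces are one-dimensional, and $x^m$ occurs in the coaction of each monomial. So every non-zero subcomodule contains $x^m$. The coefficients in the coaction of $x^m$ are non-zero multiples of
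$$\binom mr_{q^2}=\binom{(m-1)/2}{\lfloor r/2\rfloor}\neq0,\qquad 0\le r\le m.$$
Hence $P_m$ is simple, and its coefficients span a simple coalgebra of dimension $(m+1)^2$. The products of $m$ generators of $\mathcal O(SL_q(2))$ span a space of dimension at most $\binom{m+3}3=2^2+4^2+\dots+(m+1)^2$, which contains the coefficients of $P_1,P_3,\dots,P_m$. So the odd part of $\mathcal O(SL_q(2))$ is cosemisimple. It is a direct summand of the coalgebra $\mathcal O(SL_q(2))$, whence $P_1$ is injective. This proves the claim.

Now take $A=H$, and let $B$ be the algebra of $Q$-coinvariants; it is a left coideal subalgebra. The map $\tcan$ is surjective because $H\to Q$ is. The $H$-comodule $X\ot H$ is a sum of copies of $H$. So $ke\ot H$ is a direct summand of $ke\ot X\ot H$, which is injective by Lemma~\ref{lem.X} and \eqref{inj}. By Lemma~\ref{lem.ff}(2), $H$ is faithfully flat Galois over $B$. The Galois property gives $Q=H/B^+H$ \cite[Section~2.1.2]{BH2}.

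By the claim, $X$ is a direct summand of a sum of copies of $H$. Since $kf\ot X$ is not injective, neither is the Hopf module $kf\ot H$. This proves (2), and (1) follows from Theorem~\ref{thm.main}. Statement (6) of that theorem then fails too, so $H\Box_QV$ is not $B$-flat for some simple left comodule $V$. With the left coaction given by the coproduct, $H\Box_QV$ is an object of ${}^H_B\mathbf M$. This proves (3).
\end{proof}

Masuoka's question is stated for right coideal subalgebras. Passing to $H^{\rm cop}$ turns (3) into a negative answer in exactly that form. It also shows that the homological assumptions in \cite[Theorem~8.6]{Skr1} cannot be omitted.

\section{Finite-dimensional coalgebras}

In this section $C$ is finite-dimensional. Right $C$-comodules are then left $C^*$-modules; in particular $C$, $C^*$ and $ke$ are such modules. We write $D^b(C)$ for the bounded derived category of finite-dimensional right comodules. A triangulated subcategory is \emph{thick} if it is closed under direct summands.

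\begin{theorem}\label{thm.class}
For a finite-dimensional coalgebra $C$ with a group-like element $e$, the following statements are equivalent:
\begin{enumerate}
\item Every algebra that is bijectively entwined with $C$ and is faithfully flat Galois is principal.
\item The comodules $\bar C$, $\bar C^*$ and $\bar ke$ generate $D^b(\bar C)$ as a thick subcategory.
\end{enumerate}
\end{theorem}

We use the following consequence of results of Krause and Neeman. For a finite-dimensional algebra $R$, the homotopy category of complexes of injective $R$-modules is compactly generated. Its compact objects form the bounded derived category of finite-dimensional modules, and a module $W$ corepresents $H^0\Hom_R(W,-)$ \cite[Lemma~2.1, Proposition~2.3]{Kra}. By \cite[Theorem~2.1]{Nee}, a set $\mathcal W$ of finite-dimensional modules therefore generates the bounded derived category as a thick subcategory if and only if the following holds:
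\begin{itemize}
\item[($*$)] if $I$ is a complex of injective modules and $\Hom_R(W,I)$ is acyclic for all $W\in\mathcal W$, then it is acyclic for all finite-dimensional $W$.
\end{itemize}

The main task is to turn a complex that violates ($*$) into an entwining structure. Let $R$ be an algebra of dimension $n\ge2$, and let $\Gamma=k[x]/(x^m)$ with $m\geq2$. By a \emph{system} we mean an algebra map
$$\theta:\Gamma\to R\ot\End(U),$$
where $U$ is a non-zero vector space. For a left $R$-module $W$, it makes $W\ot U$ a $\Gamma$-module, denoted by $W_\theta$. The module $R_\theta$ is a $(\Gamma,R)$-bimodule that is free over $R$, and $W_\theta\simeq R_\theta\ot_RW$. Every non-zero bimodule that is free over $R$ arises in this way. Let $\cF(\theta)$ be the class of finite-dimensional $W$ for which $W_\theta$ is a free $\Gamma$-module.

Direct summands and products of free $\Gamma$-modules are free. So $\cF(\theta)$ is unchanged by the following operations, whose results we call \emph{modifications} of $\theta$:
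\begin{itemize}
\item taking a direct sum of copies of $\theta$;
\item adding the system $\gamma\mapsto1\ot\gamma$ on $U=\Gamma$;
\item replacing $U$ by the space of Laurent series $U((t))$;
\item conjugating by a unit of $R\ot\End(U)$.
\end{itemize}

Choose bases $r_1=1,\dots,r_n$ of $R$ and $\gamma_1=1,\dots,\gamma_m$ of $\Gamma$, and write $\theta(\gamma_j)=\sum_ir_i\ot a_{ij}$. The matrix $\ba=(a_{ij})$ and its transpose define maps $\ba:U^m\to U^n$ and $\ba^t:U^n\to U^m$. These are the coordinate forms of the $\Gamma$-linear maps
\begin{align*}
\zeta&:\Gamma\ot U\to R_\theta,&\gamma\ot u&\mapsto\theta(\gamma)(1\ot u),\\
\zeta'&:(R^*)_\theta\to\Hom(\Gamma,U),&y&\mapsto[\gamma\mapsto(\eps\ot U)(\theta(\gamma)y)],
\end{align*}
where $\eps:R^*\to k$ is evaluation at $1$. Note that $\Hom(\Gamma,U)$ is a free $\Gamma$-module. We want to make both maps bijective, and do so by perturbation.

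\begin{lemma}\label{lem.pencil}
Let $z:P\to P'$ be a map of free $\Gamma$-modules that is neither injective nor surjective. After replacing $z$ by a direct sum of copies of itself, there is a $\Gamma$-linear $h:P\to P'$ such that $z+th:P((t))\to P'((t))$ is bijective.
\end{lemma}
\begin{proof}
Since $x$ is nilpotent, a map of free $\Gamma$-modules is injective (respectively, surjective) if its reduction modulo $x$ is. So the reduction $z_0$ of $z$ has a non-zero kernel and a non-zero cokernel. After taking a sufficiently large infinite number of copies, the two have the same dimension. Let $h_0$ vanish on a complement of the kernel and map the kernel isomorphically onto a complement of the image. Then $z_0+th_0$ is bijective on Laurent series, and any lift $h$ of $h_0$ will do.
\end{proof}

\begin{lemma}\label{lem.mod}
Let $\theta$ be a system with $R\in\cF(\theta)$.
\begin{enumerate}
\item There is a modification of $\theta$ for which $\ba$ is bijective.
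\item Suppose that $R^*\in\cF(\theta)$, that $\ba$ is bijective, and that $\ba^t$ is neither injective nor surjective. Then there is a modification for which $\ba$ and $\ba^t$ are both bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
For any $\eta\in R\ot\End(U)$, the element $v=1+t\eta$ is a unit of $R\ot\End(U((t)))$, and its inverse is a power series in $t$.

(1) For the system $\gamma\mapsto1\ot\gamma$, the map $\zeta$ is $\gamma\ot u\mapsto1\ot\gamma u$, which is neither injective nor surjective. Add this system to $\theta$ and apply Lemma~\ref{lem.pencil} to $\zeta$, obtaining $h$. Define $\eta$ by $\eta(1\ot u)=h(1\ot u)$. The map $\zeta$ of the system $v^{-1}\theta v$ is $v^{-1}\circ(\zeta+th)$, which is bijective.

(2) Apply Lemma~\ref{lem.pencil} to $\zeta'$, obtaining $h$. There is a unique $\eta$ such that $(\eps\ot U)(\eta y)=h(y)(1)$ for all $y\in R^*\ot U$. The map $\zeta'$ of the system $v\theta v^{-1}$ is $(\zeta'+th)\circ v^{-1}$, which is bijective. The matrix of this system is a power series in $t$ with the invertible constant term $\ba$, so it is bijective too.
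\end{proof}

\begin{lemma}\label{lem.system}
Suppose that $n\ge3$. Let $I$ be a complex of injective left $R$-modules such that $\Hom_R(R,I)$ and $\Hom_R(R^*,I)$ are acyclic. Then there is a system $\theta$ for $\Gamma=k[x]/(x^4)$, with $U$ infinite-dimensional, such that $\ba$ and $\ba^t$ are bijective and $\cF(\theta)$ consists of those $W$ for which $\Hom_R(W,I)$ is acyclic.
\end{lemma}
\begin{proof}
Let $\Lambda=k[\delta]/(\delta^2)$. The right $R$-module $Y=\bigoplus_i(I^i)^*$ is projective, and the transposed differential makes it a $(\Lambda,R)$-bimodule. For finite-dimensional $W$,
$$Y\ot_RW\simeq\bigoplus_i\Hom_R(W,I^i)^*.$$
This is a free $\Lambda$-module exactly when $\Hom_R(W,I)$ is acyclic. After adding sufficiently many copies of $\Lambda\ot R$, the bimodule $Y$ is free over $R$. By Lemma~\ref{lem.mod}(1) we obtain a system $\theta_1:\Lambda\to R\ot\End(U_1)$ with the required class $\cF(\theta_1)$ and with a bijective matrix $\ba_1$.

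Next, view $\Gamma$ as a $(\Gamma,\Lambda)$-bimodule via $\delta\mapsto x^2$. Lemma~\ref{lem.mod}(1) gives a system $\theta_2:\Gamma\to\Lambda\ot\End(U_2)$ with a bijective matrix $\ba_2$, such that $\Lambda\in\cF(\theta_2)$ and $k\notin\cF(\theta_2)$. Consider the composite system $\theta=(\theta_1\ot\mathrm{id})\circ\theta_2$ on $U_1\ot U_2$. It satisfies $W_\theta=(W_{\theta_1})_{\theta_2}$. Every $\Lambda$-module is a direct sum of copies of $\Lambda$ and $k$, so $\cF(\theta)=\cF(\theta_1)$. The entries of $\ba_1$ and $\ba_2$ act on different tensor factors. Hence $\ba=\ba_1\ba_2$ is bijective and $\ba^t=\ba_2^t\ba_1^t$.

Since $\theta_i(1)=1$, we have block decompositions
$$\ba_i=\begin{pmatrix}1&*\\0&\bb_i\end{pmatrix},\qquad i=1,2,$$
with $\bb_i$ bijective. Here $\bb_1:U_1\to U_1^{n-1}$ is a column with at least two entries, so each entry has a non-zero kernel. Thus the row $\bb_1^t$ is not injective, and neither is $\ba_1^t$. Similarly, $\bb_2:U_2^3\to U_2$ is a row none of whose entries is surjective. Thus the column $\bb_2^t$ is not surjective, and neither is $\ba_2^t$. It follows that $\ba^t$ is neither injective nor surjective. Lemma~\ref{lem.mod}(2) completes the proof; the space it produces consists of Laurent series and is infinite-dimensional.
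\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.class}]
(2)$\Ra$(1) The faithfully flat Galois property is preserved by extension of scalars. By Theorem~\ref{thm.main}(3) we may therefore assume that $k=\bar k$. Let $M$ be an entwined module. Since $A$ is a generator and an injective comodule, $M$ has a left resolution by entwined modules that are injective comodules. Iterating the embedding $M\to M\ot C$ gives a right resolution of the same kind. Splicing the two, we obtain an acyclic complex $I$ of entwined modules, all injective over $C$, with $M=\ker(I^0\to I^1)$.

By \eqref{adj}, $\Hom^C(W,I)$ is acyclic whenever $W\ot A$ is a projective entwined module. This is so for $W=ke$ by Theorem~\ref{thm.str}(2). It is also so for $W=C$. Indeed, $C\ot A\simeq A\ot_BA$ corresponds to the flat module $A_B$ under the equivalence of that theorem. This module is finitely presented, because $\Hom^\cC(C\ot A,-)\simeq\Hom^C(C,-)$ preserves direct limits. Hence it is projective. Finally, $\Hom^C(C^*,I)=I$ is acyclic.

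By ($*$), $\Ext^1(W,M)=H^1\Hom^C(W,I)=0$ for every finite-dimensional $W$. So $M$ is injective, and $A$ is principal by Theorem~\ref{thm.main}.

(1)$\Ra$(2) Suppose that (2) fails, and assume first that $k=\bar k$. Put $R=C^*$. Then $n\geq3$, since (2) holds for the algebras $k$, $k\times k$ and $k[x]/(x^2)$. By ($*$) and Lemma~\ref{lem.system}, there is a system $\theta$ with $\ba$ and $\ba^t$ bijective, such that $\cF(\theta)$ contains $ke$ but omits some finite-dimensional $W$.

Let $A=\End(U)$, and consider the $A$-coring $\cD=A\ot\Gamma^*$, in which $A$ commutes with $\Gamma^*$. Let $(c_i)$ and $(d_j)$ be the bases dual to $(r_i)$ and $(\gamma_j)$, and define
$$\phi:C\to\cD,\qquad\phi(c_i)=\sum_ja_{ij}\ot d_j.$$
That $\theta$ is an algebra map means precisely that
$$\Delta_\cD\phi(c)=\phi(c\sw1)\ot_A\phi(c\sw2),\qquad\eps_\cD\phi(c)=\eps(c)1.$$
The matrices $\ba$ and $\ba^t$ are invertible over $A$. Hence the $\phi(c_i)$ form a basis of $\cD$ both as a left and as a right $A$-module. Transporting the coring structure along $a\ot c\mapsto a\phi(c)$, we obtain a bijective entwining structure $(A,C)_\psi$ with $\cC\simeq\cD$.

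Right $\cD$-comodules are $(\Gamma,A)$-bimodules. For a finite-dimensional comodule $V$, the entwined module $V\ot A$ is the bimodule $\Hom(U,V_\theta)$. The $\Gamma$-module $U=(ke)_\theta$ is free and infinite-dimensional, so it is isomorphic to $\Gamma\ot U$. Thus the right comodule $A$ is $\Hom(U,\Gamma\ot U)\simeq\Gamma\ot A$, a projective generator. Likewise left $\cD$-comodules are $(A,\Gamma)$-bimodules, and the left comodule $A$ is
$$\Hom(\Gamma\ot U,U)\simeq A\ot\Gamma^*\simeq A\ot\Gamma,$$
again a projective generator. By Theorem~\ref{thm.str} and its mirror image, $A$ is faithfully flat Galois.

Suppose that $A$ is principal. By Theorem~\ref{thm.main}, every short exact sequence of entwined modules then splits over $C$. By \eqref{adj}, $W\ot A=\Hom(U,W_\theta)$ is a projective bimodule, hence a free $\Gamma$-module. Its direct summand $W_\theta$ is then free, contrary to the choice of $W$.

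For a general field, carry out this construction over $\bar k$, and view $A$ as a $k$-algebra entwined with $C$ through $A\ot_kC=A\ot_{\bar k}\bar C$. The coring and the coinvariants are unchanged, so $A$ is still faithfully flat Galois. A strong connection $C\to A\ot_kA$ would induce a strong connection $\bar C\to A\ot_{\bar k}A$. By Lemma~\ref{lem.conn}, $A$ is not principal over $k$.
\end{proof}

For self-injective $C^*$, this determines exactly when Schneider's theorem holds for all entwining structures.

\begin{corollary}\label{cor.qf}
Let $C$ be finite-dimensional with $C^*$ self-injective, and let $e\in C$ be group-like. The following are equivalent:
\begin{enumerate}
\item For every bijective entwining structure $(A,C)_\psi$, surjectivity of $\tcan$ and injectivity of the right comodule $A$ imply that $A$ is principal.
\item The module $\bar ke$ generates the stable category of finite-dimensional $\bar C^*$-modules as a thick subcategory.
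\end{enumerate}
If $C$ is cosemisimple, they hold if and only if $C$ is coseparable.
\end{corollary}
\begin{proof}
The stable category is the quotient of $D^b(\bar C)$ by the thick subcategory generated by $\bar C^*$, and this subcategory contains $\bar C$. So the equivalence follows from Lemma~\ref{lem.ff}(2) and Theorem~\ref{thm.class}. If $C$ is cosemisimple, then $\bar ke$ is projective. Statement (2) then says that $\bar C^*$ is semisimple, i.e., that $C$ is coseparable.
\end{proof}

For example, let $F$ be a finite inseparable field extension of $k$. The cosemisimple coalgebra $C=(k\times F)^*$ has a faithfully flat Galois extension that satisfies statements (4)--(6) of Theorem~\ref{thm.main} but is not principal. Thus the assumption on the coradical in the second half of that theorem cannot be dropped, and \cite[Theorem~4.6]{Brz} does not extend to cosemisimple coalgebras.

\end{document}
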